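\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Ricci Flow of Noncompact 3-D Manifolds\\ with One Killing Vector}

\bigskip
{\bf Abstract}
\end{center}
{\small
We construct the Ricci flow of 3-d metrics $g+e^{2u}dw^2$ over any noncompact oriented surface. The 2-metric is arbitrary: it may be incomplete, collapsed and of unbounded curvature. We assume only that $|\nabla u|^2\le\Lambda<\infty$. The flow is complete at every positive time. It exists forever unless the surface is a conformal plane of finite area $A$, in which case the area vanishes at a time between $A/4\pi$ and $A/4\pi+\Lambda A^2/32\pi^2$. If nothing is assumed about $u$, we obtain a flow that is complete after an arbitrarily short delay. This extends the existence theorem of Giesen and Topping from surfaces to 3-d warped products. The Toda system of Gegenberg and Kunstatter, which describes a modified flow, is recovered from the true flow in the limit of weak warping.}

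\medskip

\section{Introduction}

In two dimensions the Ricci flow can be solved for all initial data. Bakas \cite{bakas} obtained a formal general solution by regarding the flow as a continual Toda equation. Giesen and Topping \cite{GT} later proved that every smooth surface, complete or not, starts a flow that is complete for $t>0$, and they found its lifespan.

On closed 3-manifolds the flow is now understood in great detail \cite{perelman,bamler,lott}, but on noncompact ones even its existence is a problem. It is known for complete metrics of bounded curvature \cite{shi}, of nonnegative sectional curvature \cite{CW}, or with lower bounds on both the Ricci curvature and the volume of unit balls \cite{hochard,ST}. It is also known for rotationally symmetric metrics that do not collapse at infinity \cite{hsiao}. Some hypothesis is needed, since a recent preprint \cite{none} gives complete 3-manifolds from which no complete flow starts.

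Gegenberg and Kunstatter \cite{GK} proposed that one Killing vector should make the 3-d problem as tractable as the 2-d one. For vanishing twist they reduced a modified flow to the Toda equation and a linear equation. As they point out, their modification is not a diffeomorphism, so their solutions need not be Ricci flows. The closest earlier result on the true flow is that of Lott and Sesum \cite{LS}, who treated these metrics over a closed surface, building on work of List \cite{list}.

Here we show that the existence theorem of \cite{GT} holds for the true 3-d flow over every noncompact oriented surface, provided that the twist vanishes and the Killing orbits have bounded geodesic curvature. We assume no completeness, no bound on the Riemann tensor and no bound on volumes. We also determine when the flow is immortal, and give a formula for its lifespan when it is not. The difficulty is that the conformal structure of the surface moves, so the comparison principle on which the 2-d theory rests is lost. We replace it by a local bound on the loss of area and by quasiconformal control of the conformal structure.

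Section 2 recalls the 2-d theory and three tools from the geometry of surfaces. Section 3 gives the 3-d equations, states and proves the results, and applies them to two classes of initial data. Section 4 describes what remains open.

\section{The 2D Case}

For $g=e^\phi(dx^2+dy^2)$, with Gauss curvature $K$, the flow $\partial_tg=-2Kg$ is the Toda equation
\begin{equation}\label{toda}
\partial_te^\phi=(\partial_x^2+\partial_y^2)\phi .
\end{equation}
Let $(\Sigma,g_0)$ be a connected, oriented, noncompact surface of area $A\le\infty$. It is conformal to $\CC$ or to $\CC^*$, or else it is {\it hyperbolic}: it carries a complete conformal metric of curvature $-1$, its Poincar\'e metric. We call it {\it exceptional} if it is conformal to $\CC$ and $A<\infty$. By \cite{GT} there is a flow from $g_0$ that is complete for $t>0$, with lifespan $T_0=A/4\pi$ in the exceptional case and $T_0=\infty$ otherwise. By \cite{T15} it is the only flow from $g_0$ that is complete for $t>0$.

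We borrow two ideas from this theory: the use of pseudolocality near $t=0$ \cite{T10}, and the use of Yau's Schwarz lemma to obtain completeness \cite{GT}. We need the latter in its local form.

\begin{lemma}\label{schwarz}
Let $W$ be a hyperbolic surface with Poincar\'e metric $H$, and let $g$ be conformal to $H$. Suppose that $B_g(x,r)$ is relatively compact in $W$ and that $K\ge-k$ on it, with $k>0$. Then $H\le(k+4/r^2)g$ at $x$. In particular, if $W$ is closed and $K\ge-k$, then $H\le kg$.
\end{lemma}

\begin{proof}
Write $H=vg$, so that $\Delta\log v=2v+2K\ge2v-2k$. Let $d$ be the distance from $x$ and put
\[
V=\frac{ka^2(1-z^2)^2}{(a^2-z^2)^2},\qquad z=\tanh\frac{\sqrt k\,d}{2},\quad a=\tanh\frac{\sqrt k\,r}{2}.
\]
In constant curvature $-k$ this is the conformal factor of the Poincar\'e metric of the ball. It increases with $d$, so Laplacian comparison gives $\Delta\log V\le2V-2k$ in the barrier sense. Since $V\to\infty$ as $d\to r$, the ratio $v/V$ has an interior maximum, and there $v\le V$. Hence $v(x)\le k/a^2\le k+4/r^2$.
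\end{proof}

The second tool is the quasiconformal Schwarz lemma \cite[Ch.~II, \S3]{LV}. An $m$-quasiconformal homeomorphism $f$ of the unit disc with $f(0)=0$ satisfies
\begin{equation}\label{HP}
|f(z)|\le4^{1-1/m}|z|^{1/m}.
\end{equation}
Given an $m$-quasiconformal homeomorphism between hyperbolic surfaces, lift it to the disc, apply (\ref{HP}) to nearby points, and subdivide longer geodesics. This shows that the Poincar\'e distances obey
\begin{equation}\label{omega}
d(f(x),f(y))\le\omega(d(x,y)),\qquad \omega(r)=C(m)\,(r+r^{1/m}).
\end{equation}

The third tool is the Fiala--Hartman inequality; see \cite[\S2.1]{BC}. On a complete plane, the distance circle of radius $r$ about $x$ has length at most $2\pi r-\int_0^r\int_{B(x,s)}K\,d\mu\,ds$. Since lengths are nonnegative,
\begin{equation}\label{fiala}
\int\Big(1-\frac{d(x,\cdot)}r\Big)_+K\,d\mu\le2\pi .
\end{equation}

\section{The 3D Case with One Killing Vector Field}

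On $M=\Sigma\times S^1$ we take metrics with a twist-free Killing vector $\partial/\partial w$:
\begin{equation}\label{warp}
h=g+e^{2u}dw^2 ,
\end{equation}
where $g$ and $u$ are defined on $\Sigma$. The orbits have geodesic curvature $|\nabla u|$. For $h=\bar g+e^{2\bar u}dw^2$, the equation $\partial_th=-2\,\mathrm{Ric}$ reads
\begin{equation}\label{RF}
\partial_t\bar g=-2\bar K\bar g+2\bar\nabla^2\bar u+2\,d\bar u\otimes d\bar u,\qquad
\partial_t\bar u=\bar\Delta\bar u+|\bar\nabla\bar u|^2 .
\end{equation}
Removing the Lie derivative along $\bar\nabla\bar u$ gives List's system \cite{list,LS}:
\begin{equation}\label{L}
\partial_tg=-2Kg+2\,du\otimes du,\qquad\partial_tu=\Delta u .
\end{equation}
If $\Psi_t$ is the flow of $\nabla u$ with $\Psi_0=\mathrm{id}$, then $(\bar g,\bar u)=\Psi_t^*(g,u)$, and $\Psi_t^{-1}$ is the flow of $-\bar\nabla\bar u$. Bars will always refer to (\ref{RF}).

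The modified flow of \cite{GK} is (\ref{L}) without the term $du\otimes du$. With $\sigma=2u$ it consists of (\ref{toda}) and
\begin{equation}\label{linear}
e^\phi\partial_t\sigma=(\partial_x^2+\partial_y^2)\sigma .
\end{equation}
The missing term matters. The metric $dx^2+dy^2+e^{2x}dw^2$, which is locally $H^2\times\RR$, is a fixed point of the modified flow. Under (\ref{L}) its base becomes $(1+2t)dx^2+dy^2$, so even the conformal structure changes.

Let $g_0$ be any smooth metric and $u_0$ any smooth function on a connected, oriented, noncompact surface $\Sigma$. Let $h_0$ be the corresponding metric (\ref{warp}), and put
\[
A=\Area(\Sigma,g_0),\qquad\Lambda=\sup_\Sigma|\nabla u_0|^2 .
\]

\begin{theorem}\label{main}
If $\Lambda<\infty$, there is a smooth Ricci flow $h(t)=\bar g+e^{2\bar u}dw^2$ on $M\times[0,T)$, with $h(0)=h_0$, that is complete for every $t>0$ and satisfies
\[
\bar K\ge-\frac1{2t},\qquad|\bar\nabla\bar u|^2\le\frac{\Lambda}{1+2\Lambda t}.
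\]
If $(\Sigma,g_0)$ is not exceptional, then $T=\infty$. If it is exceptional, then the area of $\bar g(t)$ tends to zero as $t\to T$, and
\begin{equation}\label{life}
4\pi T=A+\int_0^T\!\!\int_\Sigma|\bar\nabla\bar u|^2\,d\bar\mu\,dt\ \le\ A+\frac{\Lambda A^2}{8\pi}.
\end{equation}
\end{theorem}

\begin{theorem}\label{delay}
Allow $\Lambda=\infty$. Let $T=\infty$ if $\Sigma$ is not simply connected, and let $T<A/4\pi$ be any positive number otherwise. For every $\epsilon>0$ there is a smooth Ricci flow of the form (\ref{warp}) on $M\times[0,T)$ that starts at $h_0$ and is complete for $t>\epsilon$.
\end{theorem}

For $\Lambda=0$, Theorem \ref{main} gives the flow of Section 2 times a circle. Already in that case the curvature can be unbounded at every time \cite{GT2}, so our upper bounds on curvature have to be local. We will obtain the flow as a limit of flows over closed surfaces.

\subsection{Estimates over a closed surface}

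Over a closed oriented surface of genus at least two, every solution of (\ref{L}) exists for all $t\ge0$ \cite[Theorem 1.1(ii)]{LS}. With $S=2K-|\nabla u|^2$ one has $\partial_td\mu=-S\,d\mu$ and, by \cite[\S2.1]{LS},
\[
(\partial_t-\Delta)|\nabla u|^2\le-2|\nabla u|^4,\qquad(\partial_t-\Delta)S\ge S^2 .
\]
Suppose that $|\nabla u|^2\le\Lambda$ initially, and set $q(t)=\sqrt{1+2\Lambda t}$. The maximum principle gives
\begin{equation}\label{mp}
|\nabla u|^2\le\frac{\Lambda}{q^2}=\frac{\dot q}{q}\le\frac1{2t},\qquad S\ge-\frac1t,\qquad K\ge-\frac1{2t}.
\end{equation}
Since $\partial_tg\le(|\nabla u|^2-S)g$, it follows that
\begin{equation}\label{mono}
t^{-3/2}g(t)\quad\mbox{and}\quad t^{-1}d\mu_t\quad\mbox{are nonincreasing.}
\end{equation}
For two tangent vectors $\xi,\xi'$ at one point, the curvature cancels from $\partial_t\log(|\xi|/|\xi'|)$, which is therefore at most $|\nabla u|^2\le\dot q/q$. So for $s\le t$,
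\begin{equation}\label{qc}
\mbox{the identity from $g(s)$ to $g(t)$ is $q(t)/q(s)$-quasiconformal.}
\end{equation}

In the next two lemmas the flow is lifted to the universal cover $P$ of the surface. We write $d_t$ and $B_t$ for distances and balls of $g(t)$.

\begin{lemma}\label{area}
For $x\in P$, $R>0$ and $0<s\le t$,
\[
\Area_{g(t)}B_t\big(x,(t/s)^{3/4}R\big)\ge\int_P\Big(1-\frac{d_s(x,\cdot)}R\Big)_+d\mu_s-4\pi(t-s).
\]
\end{lemma}

\begin{proof}
By (\ref{mono}), the function $\eta_t=\big(1-(s/t)^{3/4}d_t(x,\cdot)/R\big)_+$ is nondecreasing in $t$. Its integral is locally Lipschitz in $t$, and by (\ref{fiala})
\[
\frac d{dt}\int\eta_t\,d\mu_t\ge-\int\eta_tS\,d\mu_t\ge-2\int\eta_tK\,d\mu_t\ge-4\pi .
\]
Integrate from $s$ to $t$ and use $\eta_t\le1$.
\end{proof}

A lower bound on area controls the full 3-d curvature. The proof is Perelman's blow-up argument \cite[\S11]{perelman}, with the volume bound supplied by the base.

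\begin{lemma}\label{curv}
Suppose that $B_{\bar g(t)}(x,R)\subset P$ has area at least $a>0$ for all $t\in[\tau/2,T']$. Then $|\Rm\,h(t)|\le C(a,R,\tau)$ over this ball for $t\in[\tau,T']$.
\end{lemma}

\begin{proof}
We work on $P\times\RR$, with $o=(x,0)$. For $t\in[\tau/2,T']$ we have $\bar K\ge-1/\tau$. By volume comparison, a ball of radius $r\le1$ centred in $B_{\bar g(t)}(x,R+1)$ has area at least $cr^2$, with $c=c(a,R,\tau)>0$. Also $|\bar\nabla\bar u|^2\le1/\tau$, so over such a ball $h$ is uniformly comparable to a product, after a constant rescaling of $w$. Hence
\begin{equation}\label{kappa}
\Vol B_{h(t)}(p,r)\ge\kappa r^3\quad\mbox{if } r\le1,\ \dist_t(o,p)\le R+1,
\end{equation}
where $\kappa=\kappa(a,R,\tau)>0$.

Suppose that no constant $C$ works. The curvature is independent of $w$, so for each large $n$ there are a flow and a point $(p,t)$ with $t\ge\tau$, $\dist_t(o,p)\le R$ and $Q=|\Rm|(p,t)\ge n^4$. Consider the points $(p',t')$ with
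\begin{equation}\label{region}
t-n/Q\le t'\le t,\qquad\dist_{t'}(o,p')\le\dist_t(o,p)+nQ^{-1/2}.
\end{equation}
If one of them has $|\Rm|>4Q$, replace $(p,t)$ by it, update $Q$ and repeat. This stops, because each flow has bounded curvature on compact time intervals. In total the time drops by at most $2/n^3$ and the distance grows by at most $2/n$. So (\ref{kappa}) applies throughout the final region (\ref{region}), and $|\Rm|\le4Q$ there.

By \cite[Lemma 8.3(b)]{perelman}, the distance between two points decreases at a rate at most a universal multiple of $Q^{1/2}$, as long as $|\Rm|\le4Q$ on the balls of radius $Q^{-1/2}$ about both. Thus the region contains $B_{h(t)}(p,nQ^{-1/2}/4)\times[t-c'n/Q,t]$ for a universal $c'>0$.

Rescale by $Q$ and let $n\to\infty$. Hamilton's compactness theorem gives a complete nonflat ancient flow of bounded curvature in which every ball of every radius $r$ has volume at least $\kappa r^3$. A complete ancient 3-d flow has nonnegative curvature \cite{chen}. But a nonflat, noncollapsed ancient flow with bounded nonnegative curvature operator has asymptotic volume ratio zero \cite[11.4]{perelman}. This is a contradiction.
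\end{proof}

\subsection{Approximation by closed surfaces}

We must close up large pieces of $\Sigma$ in such a way that the added parts recede to infinity at positive times. We do this by approximating the Poincar\'e metric.

Exhaust $\Sigma$ by connected, smoothly bounded open sets $\Omega_1\Subset\Omega_2\Subset\cdots$. For $\CC$ take discs, and for $\CC^*$ take concentric annuli. Fix closed coordinate discs $D\subset\operatorname{int}D'$ in $\Omega_1$, and a point $x_0\in\operatorname{int}D$. The surface $\Sigma\setminus D$ is always hyperbolic. Let $\Theta$ be its Poincar\'e metric.

With its own Poincar\'e metric, $\Omega_{i+1}$ is a Riemannian covering of a closed oriented hyperbolic surface. For a disc this is clear. For an annulus, use a closed surface with a simple closed geodesic of the same length as the core. In the other cases $\Omega_{i+1}$ is a compact convex core with funnels attached, and it covers the double of that core.

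Scott's theorem \cite{scott} says the following. If a covering of a closed hyperbolic surface has finitely generated fundamental group, then any given compact subset of it embeds in some intermediate finite covering. Apply this to the closed neighbourhood $N_i$ of $\overline\Omega_i$ of Poincar\'e radius $2$ in $\Omega_{i+1}$. We obtain a closed hyperbolic surface $\Sigma_i$ and a holomorphic covering $\Omega_{i+1}\to\Sigma_i$ that is injective on $N_i$. We identify $N_i$ with its image.

Let $H_i$ and $\Theta_i$ be the Poincar\'e metrics of $\Sigma_i$ and $\Sigma_i\setminus D$. If $\Sigma$ is hyperbolic, with Poincar\'e metric $H$, then $H_i\ge H$ on $\Omega_i$ by the Schwarz--Pick lemma. In every case
\begin{equation}\label{theta}
\Theta_i\ge\tfrac14\Theta\quad\mbox{on }\Omega_i\setminus D .
\end{equation}
To see this, let $f$ be a universal covering of $\Sigma_i\setminus D$ by the unit disc, with $f(0)\in\Omega_i$. It maps $\{|z|<1/2\}$ to within $H_i$-distance $\log3<2$ of $f(0)$, hence into $N_i\setminus D$. Now apply Schwarz--Pick to $z\mapsto f(z/2)$, viewed as a map into $\Sigma\setminus D$.

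Next we extend the initial data to $\Sigma_i$. Choose cutoffs $\zeta$ and $\chi$ supported in $\operatorname{int}N_i$, with $\zeta=1$ on $\Omega_i$ and $\chi=1$ near the support of $\zeta$. Put
\[
g_i(0)=\zeta g_0+(1-\zeta)\beta_iH_i,\qquad u_i(0)=\chi u_0 .
\]
Take the constant $\beta_i$ so large that $\beta_iH_i\ge g_0$ on the support of $\zeta$ and $|du_i(0)|^2_{\beta_iH_i}\le\Lambda$ everywhere. (If $\Lambda=0$, extend $u_0$ as a constant instead.) These data equal $(g_0,u_0)$ on $\Omega_i$ and satisfy $|\nabla u_i|^2\le\Lambda$ on $\Sigma_i$. The metric $g_i(0)$ is conformal to $H_i$.

Let $(g_i,u_i)$ be the resulting solution of (\ref{L}), and let $\Psi_{i,t}$, $(\bar g_i,\bar u_i)$ and $h_i$ be the associated objects. Let $\tilde x_0$ be a lift of $x_0$ to the universal cover $P_i$ of $\Sigma_i$. From now on ``bounded'' means bounded independently of $i$, for large $i$.

\begin{lemma}\label{short}
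Let $L\subset\operatorname{int}L'$ be compact subsets of $\Sigma$. For small $\tau>0$ the following hold for all large $i$. On $L'\times[0,\tau]$ both $(\bar g_i,\bar u_i)$ and $(g_i,u_i)$ are bounded in every $C^k$, and both metrics are uniformly comparable to $g_0$. Moreover $\Psi_{i,t}^{\pm1}(L)\subset L'$ for $t\le\tau$.
\end{lemma}

\begin{proof}
We use pseudolocality \cite[10.3]{perelman} in the form proved in \cite{lu}. If a flow on a closed 3-manifold initially has $|\Rm|\le r^{-2}$ on $B(p,r)$ and $\Vol B(p,r)\ge vr^3$, then $|\Rm|(p,t)\le(\epsilon_0r)^{-2}$ for $t\le(\epsilon_0r)^2$, where $\epsilon_0=\epsilon_0(v)>0$. This bounds the curvature of $h_i$ over any fixed compact set for a short time. Shi's estimates, in the version with smooth initial data \cite[Ch.~3]{MT}, then give the claims for $(\bar g_i,\bar u_i)$ on a neighbourhood of $L'$.

The generator $-\bar\nabla\bar u_i$ of $\Psi_{i,t}^{-1}$ is therefore bounded in every $C^k$ on that neighbourhood. After shrinking $\tau$, we obtain the claims for $(g_i,u_i)=(\Psi_{i,t}^{-1})^*(\bar g_i,\bar u_i)$ on $L'$. Both generators are now bounded on $L'$, and the last claim follows by shrinking $\tau$ again.
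\end{proof}

\subsection{Convergence and completeness}\label{sec:conv}

Fix $T'<\infty$. Everything will follow from one condition: there are $a,R>0$ such that, in $P_i$ and for large $i$,
\begin{equation}\label{anchor}
\Area_{g_i(t)}B_t(\tilde x_0,R)\ge a\qquad(0\le t\le T').
\end{equation}

\begin{proposition}\label{limit}
Suppose that (\ref{anchor}) holds along a subsequence. Then a further subsequence of $h_i$ converges smoothly on compact subsets of $M\times[0,T']$ to a Ricci flow of the form (\ref{warp}) starting at $h_0$. If $\Lambda<\infty$, this flow is complete for $t>0$. In that case $(g_i,u_i)$ also converges, to a solution of (\ref{L}) on $\Sigma$ that is complete for $t>0$.
\end{proposition}

\begin{proof}
{\it Convergence.} Let $L=\overline\Omega_j$, and take any small $\tau\le T'$ as in Lemma \ref{short}. Join $x_0$ to each $x\in L$ by a path in $L$ of bounded $g_0$-length, and lift it to a path from $\tilde x_0$ to a point $\tilde x$. By Lemma \ref{short}, at time $\tau/2$ both $\tilde x$ and $\Psi_{i,\tau/2}(\tilde x)$ are at bounded distance from $\tilde x_0$. By (\ref{mono}) these two points remain so up to time $T'$. The trajectory from $\Psi_{i,\tau/2}(\tilde x)$ to $\Psi_{i,t}(\tilde x)$ has $g_i(t)$-length at most $\int_{\tau/2}^t(t/s)^{3/4}(2s)^{-1/2}ds$. Hence
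\begin{equation}\label{near}
d_t(\tilde x_0,\tilde x)+d_t(\tilde x_0,\Psi_{i,t}(\tilde x))\le C_0\qquad(x\in L,\ \tau/2\le t\le T').
\end{equation}

The map $\Psi_{i,t}$ carries $B_{\bar g_i(t)}(\tilde x_0,R+2C_0)$ isometrically onto a $g_i(t)$-ball. This ball contains $\tilde x$, $\Psi_{i,t}(\tilde x)$ and the ball in (\ref{anchor}). Lemmas \ref{curv} and \ref{short} therefore bound two quantities over $L\times[0,T']$. One is the curvature of $h_i$. The other is the Gauss curvature of $g_i$, which is a sectional curvature of the 3-metric. The first bound, Shi's estimates and the Arzel\`a--Ascoli theorem give the convergence of $h_i$. The second, with (\ref{L}) and (\ref{mp}), shows that $g_i(t)$ is uniformly comparable to $g_0$ on $L\times[0,T']$.

{\it Completeness.} Assume $\Lambda<\infty$. We now work on $\Sigma_i$ itself. Let $\Theta_{i,s}$ be the Poincar\'e metric of $\Sigma_i\setminus D$ in the conformal class of $g_i(s)$. By the last paragraph, the $g_i(s)$-distance from $D$ to $\partial D'$ has a uniform positive lower bound. So Lemma \ref{schwarz} gives
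\begin{equation}\label{lower}
\Theta_{i,s}\le\frac{C_1^2}{s}\,g_i(s)\quad\mbox{outside }\operatorname{int}D',\qquad0<s\le T'.
\end{equation}
Let $\delta_i$ be zero on $D'$, and elsewhere let it be the $\Theta_i$-distance to $\partial D'$. Take $\omega$ from (\ref{omega}) with $m=q(T')$. Then
\begin{equation}\label{holder}
|\delta_i(y)-\delta_i(z)|\le\omega\big(C_1s^{-1/2}d_s(y,z)\big)\qquad(y,z\in\Sigma_i).
\end{equation}
Indeed, suppose that $\delta_i(y)>\delta_i(z)$. Follow a minimizing $g_i(s)$-geodesic from $y$ to $z$, stopping early if it meets $D'$. The $\Theta_i$-distance between the ends of this arc is at least $\delta_i(y)-\delta_i(z)$. By (\ref{lower}), (\ref{qc}) and (\ref{omega}), it is at most the right side of (\ref{holder}).

For each $b$, the sets $\{\delta_i\le b\}$ lie in one compact subset of $\Sigma$ for all large $i$. In fact, the union of $D'$ with the closed $\Theta$-neighbourhood of $\partial D'$ of radius $2b+1$ is compact, and so lies in $\Omega_i$ for large $i$. By (\ref{theta}), a path from $\partial D'$ that leaves this set has $\Theta_i$-length at least $b+1/2$.

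Now let $t>0$, let $y\in B_{\bar g_i(t)}(x_0,r)$, and put $y_s=\Psi_{i,s}(y)$. By (\ref{near}), with $\tau\le t$, we have $d_t(x_0,y_t)\le r+C_0$. The curve $y_s$ has speed at most $\sqrt\Lambda$, so (\ref{mono}) gives $d_s(y_s,y_{s/2})\le\sqrt\Lambda\,s$. Apply (\ref{holder}) at the times $s=2^{-k}t$ and add:
\begin{equation}\label{tight}
\delta_i(y)\le\omega\big(C_1t^{-1/2}(r+C_0)\big)+\sum_{k\ge0}\omega\big(C_1\sqrt{2^{-k}\Lambda t}\,\big).
\end{equation}
The series converges. Thus the balls $B_{\bar g_i(t)}(x_0,r)$ lie in a fixed compact subset of $\Sigma$, uniformly for $t$ bounded away from zero. A path from $x_0$ of $\bar g(t)$-length less than $r$ has $\bar g_i(t)$-length less than $r$ for large $i$. So $B_{\bar g(t)}(x_0,r)$ lies in the same compact set. Hence $\bar g(t)$ is complete, and so is $h(t)$.

Finally, (\ref{near}), (\ref{tight}) and Lemma \ref{short} confine $\Psi_{i,t}^{-1}(L)$ to a compact subset of $\Sigma$ for $0\le t\le T'$. The generators of these maps converge smoothly, so the maps converge, and so does $(g_i,u_i)$. The limit $g(t)$ is complete by (\ref{holder}) with $z=x_0$.
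\end{proof}

The limit of $\Psi_{i,t}^{-1}$ is a local isometry from $g(t)$ to $\bar g(t)$. When $\Sigma$ is a plane, completeness makes it an isometry.

\subsection{The lifespan}\label{sec:life}

By Lemma \ref{short}, condition (\ref{anchor}) always holds on some interval $[0,\tau]$. Assume $\Lambda<\infty$. We verify the condition at later times in two cases.

Suppose first that $\Sigma$ is hyperbolic, and let $T'$ be arbitrary. Let $\tilde D\subset P_i$ be the lift of $D$ through $\tilde x_0$. Its $g_i(t)$-diameter is bounded on $[\tau,T']$, by (\ref{mono}). Since $H_i\ge H$ on $D$, it contains an $H_i$-ball of fixed radius about $\tilde x_0$. Let $H_{i,t}$ be the Poincar\'e metric conformal to $g_i(t)$. By (\ref{qc}) and (\ref{omega}), $\tilde D$ also contains an $H_{i,t}$-ball of fixed radius $r_1>0$. Lemma \ref{schwarz} gives $g_i(t)\ge2tH_{i,t}$, so $\tilde D$ has area at least $2\pi tr_1^2$. This proves (\ref{anchor}).

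Suppose next that $\Sigma$ is $\CC$ or $\CC^*$, and that $4\pi T'$ is less than the area of its universal cover. Choose a compact connected domain in that cover, containing the base point, with area greater than $4\pi T'+2a$ for some $a>0$. Since $P_i$ is the universal cover of $\Omega_{i+1}$, the domain embeds isometrically in $(P_i,g_i(0))$ for large $i$. By Lemma \ref{short}, at a small fixed time $s>0$ it has bounded diameter, and its area still exceeds $4\pi T'+2a$. Lemma \ref{area} with $R$ large now gives (\ref{anchor}).

The universal cover of $\CC^*$ has infinite area. So (\ref{anchor}) holds for every $T'$ unless $(\Sigma,g_0)$ is exceptional, when it holds for $T'<A/4\pi$. The estimates (\ref{mp})--(\ref{qc}) pass to the limit. Proposition \ref{limit} and a diagonal argument thus prove Theorem \ref{main} in the nonexceptional case.

In the exceptional case we must show that no area enters from infinity. We adapt the test function method used for (\ref{toda}), as in \cite{DdP}, to a moving conformal structure. Let $A(t)$ be the area of $g(t)$, which equals that of $\bar g(t)$.

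\begin{lemma}\label{upper}
In the exceptional case, every limit in Proposition \ref{limit} satisfies
\[
A(t)\le q(t)\Big(A-4\pi\int_0^t\frac{ds}{q(s)}\Big).
\]
\end{lemma}

\begin{proof}
By (\ref{qc}), there is a conformal map $z_t$ from $(\Sigma\setminus D,g(t))$ onto the punctured unit disc, with the puncture corresponding to the end of $\Sigma$. Put $\rho_t=\log(4/|z_t|)$. For $s\le t$, the map $z_t\circ z_s^{-1}$ extends quasiconformally over the origin. Applying (\ref{HP}) to it and to its inverse gives
\begin{equation}\label{rho}
\frac{q(s)}{q(t)}\,\rho_s\le\rho_t\le\frac{q(t)}{q(s)}\,\rho_s .
\end{equation}
At each time write $g=e^\phi(d\rho^2+d\alpha^2)$, with $\alpha$ of period $2\pi$. The Poincar\'e metric of $\Sigma\setminus D$ has conformal factor $(\rho-\log4)^{-2}$. As in (\ref{lower}), Lemma \ref{schwarz} gives
\begin{equation}\label{cusp}
e^\phi\ge\frac{t}{C\rho^2}\quad\mbox{outside }D'.
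\end{equation}

Fix a nonincreasing $C^2$ function $\psi$ with $\psi(r)=1$ for $r\le1$ and $\psi(r)=(2-r)_+^3$ for $r\ge3/2$. For large $N$ put $\eta=\psi(q\rho_t/N)$, extended by $1$ over $D$, and let $J=\int\eta\,d\mu$. By (\ref{rho}), $\eta$ equals $1$ on $D'$, has compact support, and is Lipschitz and nonincreasing in $t$. Therefore
\[
\dot J\le-2\int\eta K\,d\mu+\frac{\dot q}{q}J .
\]
By Gauss--Bonnet, the integral of $-2K$ over the disc bounded by a level curve of $\rho$ is $-4\pi+\int\phi_\rho\,d\alpha$. Integrating this against $-\eta_\rho\,d\rho$ gives
\[
-2\int\eta K\,d\mu=-4\pi+\iint\eta_{\rho\rho}\,\phi\,d\rho\,d\alpha .
\]
Here $|\eta_{\rho\rho}|\le C/N^2$, with support in $N\le q\rho\le2N$. Where $\eta_{\rho\rho}<0$ we use (\ref{cusp}). Where $\eta_{\rho\rho}>0$ we use $\phi\le\eta e^\phi-\log\eta$ and the integrability of $\log\psi$ on $[1,2]$. The result is
\[
\dot J\le-4\pi+\Big(\frac{\dot q}q+\frac C{N^2}\Big)J+\frac CN\big(\log N+|\log t|\big),
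\]
with $C$ independent of $N$. Integrate from $J(0)\le A$ and let $N\to\infty$.
\end{proof}

The integral $I=\int_0^tds/q$ satisfies $t=I+\Lambda I^2/2$. Since $A(t)>0$, Lemma \ref{upper} gives $I<A/4\pi$. So every time reached by a limit flow obeys
\begin{equation}\label{tmax}
t<\frac A{4\pi}+\frac{\Lambda A^2}{32\pi^2}.
\end{equation}

On the other hand, suppose that a subsequence converges on $[0,s]$, with $s>0$. Apply Lemma \ref{area} from time $s$, using a large compact disc as above. This gives (\ref{anchor}) along the subsequence for every $T'<s+A(s)/4\pi$.

Start with $T_1=A/4\pi$. Given convergence on $[0,T_k)$, choose a positive $t_k\in(T_k-1/k,T_k)$. Then pass to a subsequence that converges on $[0,T_{k+1})$, where
\[
T_{k+1}=\max\{T_k,\ t_k+A(t_k)/4\pi\}.
\]
A diagonal subsequence converges on $[0,T)$, where $T=\lim T_k$ is finite by (\ref{tmax}). We have $t_k\to T$ and $A(t_k)\le4\pi(T-t_k)\to0$. As $A(t)/t$ is nonincreasing, $A(t)\to0$ when $t\to T$.

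By Huber's theorem \cite{huber}, a complete plane of finite area on which the negative part of $K$ is integrable has total curvature $2\pi$. This applies to $g(t)$ for $t>0$. We may integrate $\partial_td\mu=-S\,d\mu$ over $\Sigma\times[s,t]$, because $S$ is bounded below there and the areas are bounded. Also $A(s)\to A$ as $s\to0$, by Fatou's lemma and Lemma \ref{upper}. Hence
\[
A(t)=A-4\pi t+\int_0^t\!\!\int_\Sigma|\nabla u|^2\,d\mu\,ds .
\]
Letting $t\to T$ and using (\ref{tmax}) gives (\ref{life}). This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{delay}]
Lemma \ref{short} and the convergence of $h_i$ in Proposition \ref{limit} did not use $\Lambda<\infty$. They give a smooth flow on all of $M\times[0,\tau]$ with $|\bar\nabla\bar u|^2\le1/2t$. Stop it at a time $0<s\le\min\{\epsilon,\tau\}$ and restart it by Theorem \ref{main}. The two pieces join smoothly, since the equation determines all time derivatives at $t=s$. The second piece is immortal if $\Sigma$ is not simply connected. In any case it lasts for at least $\Area(\bar g(s))/4\pi$. In the simply connected case this exceeds $T$ for small $s$, by Fatou's lemma.
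\end{proof}

\subsection{Two classes of initial data}

In the first class the hypothesis on $u_0$ is automatic. In contrast to \cite{hochard,ST}, no lower bound on volumes is needed.

\begin{corollary}
Suppose that $h_0$ is complete and that the planes containing $\partial/\partial w$ have sectional curvature at least $-k$, with $k\ge0$. Then $\Lambda\le k$. Hence $h_0$ starts a complete Ricci flow, which is immortal unless $(\Sigma,g_0)$ is exceptional.
\end{corollary}

\begin{proof}
Along a unit speed geodesic of $g_0$, the hypothesis says that $y=u_0'$ satisfies $y'+y^2\le k$ on all of $\RR$. If $|y|>\sqrt k$ somewhere, then $y$ blows up at a finite parameter value in one of the two directions, which is impossible.
\end{proof}

The second class consists of weakly warped metrics. It shows how the system of \cite{GK} is related to the true flow.

\begin{corollary}
Let $|\nabla\sigma_0|$ be bounded. For $0<\lambda\le1$, let $(\bar g_\lambda,\bar u_\lambda)$ be a flow constructed above from $(g_0,\lambda\sigma_0/2)$. As $\lambda\to0$, the metrics $\bar g_\lambda$ converge smoothly on compact subsets of $\Sigma\times[0,T_0)$ to the solution of (\ref{toda}) described in Section 2. Along a subsequence, $2\bar u_\lambda/\lambda$ converges in the same sense to a solution of (\ref{linear}) with initial value $\sigma_0$.
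\end{corollary}

\begin{proof}
For $T'<T_0$, the constants in (\ref{anchor}) and in the proof of Proposition \ref{limit} depend on $u_0$ only through upper bounds for $\Lambda$ and for local $C^k$ norms. So they are uniform in $\lambda$. Every sequence $\lambda\to0$ thus has a smooth subsequential limit, which is complete for $t>0$ by (\ref{tight}). Since $|\bar\nabla\bar u_\lambda|\le C\lambda$, the limit is a 2-d Ricci flow from $g_0$, and it is unique by \cite{T15}.

The function $\sigma=2\bar u_\lambda/\lambda$ has uniformly bounded gradient and solves $\partial_t\sigma=\bar\Delta\sigma+\langle\bar\nabla\bar u_\lambda,\bar\nabla\sigma\rangle$. Integrating by parts against a fixed bump function bounds a local average of $\sigma$. With the gradient bound, this bounds $\sigma$ on compact sets. Schauder estimates then give a subsequential limit, and the drift term vanishes in the limit.
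\end{proof}

\section{Conclusions}

For 3-metrics with a twist-free Killing vector whose orbits have bounded geodesic curvature, the unmodified Ricci flow exists in the same generality as on a surface. It is immortal on the same noncompact surfaces as in two dimensions. On the exceptional ones, (\ref{life}) shows that a nonconstant orbit length strictly delays extinction. The modified flow of \cite{GK} misses this effect, since its 2-metric does not depend on $u$.

We have not proved that the flow of Theorem \ref{main} is unique, and we do not know whether Theorem \ref{delay} holds with $\epsilon=0$. The bound $|\nabla u|^2\le1/2t$ just fails to be integrable in time, and without a finite $\Lambda$ we lose (\ref{qc}) at $s=0$. Nonzero twist also needs a new idea. A screw motion of flat $\RR^3$ gives a static solution in which $|\nabla u|$ does not decay, so (\ref{mp}) is false in that setting.

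\begin{thebibliography}{99}
\small
\bibitem{bakas} I. Bakas, Renormalization group flows and continual Lie algebras, JHEP 08 (2003) 013.
\bibitem{GT} G. Giesen and P. M. Topping, Existence of Ricci flows of incomplete surfaces, Comm. Partial Differential Equations 36 (2011); arXiv:1007.3146.
\bibitem{perelman} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.
\bibitem{bamler} R. H. Bamler, Long-time behavior of 3-dimensional Ricci flow: introduction, Geom. Topol. 22 (2018); arXiv:1411.6658.
\bibitem{lott} J. Lott, Under Ricci flow, a 3-torus goes flat, arXiv:2608.30027.
\bibitem{shi} W.-X. Shi, Deforming the metric on complete Riemannian manifolds, J. Differential Geom. 30 (1989).
\bibitem{CW} E. Cabezas-Rivas and B. Wilking, How to produce a Ricci flow via Cheeger--Gromoll exhaustion, J. Eur. Math. Soc. 17 (2015).
\bibitem{hochard} R. Hochard, Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below, arXiv:1603.08726.
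\bibitem{ST} M. Simon and P. M. Topping, Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces, Geom. Topol. 25 (2021).
\bibitem{hsiao} M. Hsiao, Rotationally symmetric Ricci flow on $\RR^{n+1}$, arXiv:2505.23157.
\bibitem{none} Complete Riemannian manifolds admitting no complete Ricci flow, preprint, arXiv:2612.26535.
\bibitem{GK} J. Gegenberg and G. Kunstatter, Ricci flow of 3-D manifolds with one Killing vector, UNB Technical Report 04-04 (2004).
\bibitem{LS} J. Lott and N. Sesum, Ricci flow on three-dimensional manifolds with symmetry, Comment. Math. Helv. 89 (2014); arXiv:1102.4384.
\bibitem{list} B. List, Evolution of an extended Ricci flow system, Comm. Anal. Geom. 16 (2008).
\bibitem{T15} P. M. Topping, Uniqueness of instantaneously complete Ricci flows, Geom. Topol. 19 (2015).
\bibitem{T10} P. M. Topping, Ricci flow compactness via pseudolocality, and flows with incomplete initial metrics, J. Eur. Math. Soc. 12 (2010).
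\bibitem{LV} O. Lehto and K. I. Virtanen, {\it Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.
\bibitem{BC} P. B\'erard and P. Castillon, Inverse spectral positivity for surfaces, Rev. Mat. Iberoam. 30 (2014); arXiv:1111.5928.
\bibitem{GT2} G. Giesen and P. M. Topping, Ricci flows with unbounded curvature, arXiv:1106.2493.
\bibitem{chen} B.-L. Chen, Strong uniqueness of the Ricci flow, J. Differential Geom. 82 (2009).
\bibitem{scott} P. Scott, Subgroups of surface groups are almost geometric, J. London Math. Soc. 17 (1978); correction, ibid. 32 (1985).
\bibitem{lu} P. Lu, A local curvature bound in Ricci flow, Geom. Topol. 14 (2010); arXiv:0906.3784.
\bibitem{MT} J. Morgan and G. Tian, {\it Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007.
\bibitem{DdP} P. Daskalopoulos and M. del Pino, On a singular diffusion equation, Comm. Anal. Geom. 3 (1995).
\bibitem{huber} A. Huber, On subharmonic functions and differential geometry in the large, Comment. Math. Helv. 32 (1957).
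\end{thebibliography}

\end{document}
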